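\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\hdim}{\mathrm{Hdim}}
\newcommand{\FN}{F_N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\Latt}{L_\Phi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\def\bar{\overline}
\def\tilde{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Separated orbits and the dimension of fractal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Coulbois proved that the limit set of the repelling tree of an irreducible (with irreducible powers) outer automorphism $\Phi$ of a free group has Hausdorff dimension $\ln\lambda_\Phi/\ln\lambda_{\Phi\inv}$. We give a short proof that needs no description of the overlaps between self-similar pieces. It rests on an elementary separation property of orbits in $\R$-trees with trivial arc stabilizers.
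\end{abstract}

\tableofcontents

\newpage

We fix an integer $N\geq 2$ and write $\FN$ for the free group on $N$ generators.

An $\R$-tree on which $\FN$ acts minimally is covered by countably many segments, but its metric completion can be much larger. T.~Coulbois \cite{cou} measured this for the repelling tree $T$ of an irreducible (with irreducible powers) outer automorphism $\Phi$. The completion $\bar T$ contains a limit set $\Omega$, the image of the dual lamination of $T$. Each edge $e$ in the universal cover of a train-track for $\Phi$ determines a compact subset $\Omega_e$ of $\Omega$, the image of the leaves of the attracting lamination that cross $e$. The purpose of this article is to give a simpler proof of his main result.

\begin{thmmain}[\cite{cou}]
Let $\Phi$ be an irreducible (with irreducible powers) outer automorphism of $\FN$, and let $\lambda_\Phi$, $\lambda_{\Phi\inv}$ be the expansion factors of $\Phi$ and $\Phi\inv$. For every irreducible train-track representative of $\Phi$ and every edge $e$ of its universal cover,
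\[
\hdim(\Omega)=\hdim(\Omega_e)=\frac{\ln\lambda_\Phi}{\ln\lambda_{\Phi\inv}}.
\]
\end{thmmain}

The set $\Omega_e$ is a union of about $\lambda_\Phi^n$ pieces of size about $\lambda_{\Phi\inv}^{-n}$, which gives the upper bound. The difficulty is in the lower bound, because the pieces overlap. The proof in \cite{cou}, the only one we know of, determines how they do. It uses the index theorem of T.~Coulbois and A.~Hilion \cite{ch-rips}, obtained with the Rips machine, to show that two pieces have finitely many common points. After passing to a rotationless power, it shows that these points have pre-periodic codings in the prefix-suffix automaton. This yields estimates on the gaps between pieces, and then on the push-forward of the attracting current. Geometric automorphisms are handled separately.

We replace all of this by one observation (Proposition~\ref{prop:separation}). Let $A\neq B$ be points of an $\R$-tree on which $\FN$ acts with trivial arc stabilizers. Then there are $\epsilon>0$ and a decomposition $\FN=G_A\cup G_B$ such that the points $uA$, $u\in G_A$, are $\epsilon$-separated, and so are the points $uB$, $u\in G_B$. Indeed, one half of the segment $[uA,uB]$ points away from a fixed base point. If two translates of that half have close tips, they nearly coincide, and this forces them to come from the same group element.

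Take $A$ and $B$ in $\Omega_e$. At every scale, at least half of the pieces similar to $\Omega_e$ then have well separated copies of one of these two points. Losing a factor of two does not affect the dimension.

The results we quote are the basic properties of train-tracks (Section~\ref{sec:lam}) and the constructions of the tree and of its limit set (Sections~\ref{sec:def} and~\ref{sec:dual}). None of them bounds overlaps or fibers. The proof is the same for geometric and non-geometric automorphisms. We also do not need the dual lamination to be the diagonal closure of the attracting lamination, a fact used in \cite{cou} and proved by I.~Kapovich and M.~Lustig \cite{kl}. On the other hand, the finer analysis of \cite{cou} gives a further theorem, which identifies the Hausdorff measure of $\Omega$ with the push-forward of the attracting current. We do not reprove that one.

\medskip

We close this introduction with the sources of our argument. The self-similar decomposition and the upper bound are those of \cite{cou}; we prove them again in the form we need. The commutator argument of Lemma~\ref{lem:rigid} is classical for actions on trees; compare A.~Minasyan and D.~Osin \cite[Lemma~4.2]{mo}. Sorting group elements by their position relative to a base point is a familiar device in growth estimates, see for instance T.~Delzant and M.~Steenbock \cite{ds}. Finally, the idea of turning separated points of a self-similar set into disjoint copies of that set is taken from K.~Falconer's proof that its box and Hausdorff dimensions agree \cite{falc}.

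\section{Laminations and Automorphisms}\label{sec:lam}

\subsection{Laminations and cylinders}

Let $\Gamma$ be a finite connected graph whose fundamental group is identified with $\FN$. The boundary of its universal cover $\tilde\Gamma$ is then identified with $\partial\FN$. A \textbf{line} is a pair $(X,Y)$ of distinct points of $\partial\FN$, which we also view as a bi-infinite geodesic of $\tilde\Gamma$. A \textbf{lamination} is a non-empty closed set of lines, its \textbf{leaves}, invariant under $\FN$ and under the flip $(X,Y)\mapsto(Y,X)$. An automorphism $\phi$ acts on lines by $\phi(X,Y)=(\partial\phi(X),\partial\phi(Y))$.

Edges are unoriented. The \textbf{cylinder} $C(e)$ of an edge $e$ of $\tilde\Gamma$ is the compact set of lines that cross $e$, in either direction.

\subsection{Train-track representatives}

From now on $\Phi$ is an outer automorphism of $\FN$ which is \textbf{irreducible with irreducible powers}: no positive power of $\Phi$ preserves the conjugacy class of a non-trivial proper free factor. Let $f:\Gamma\to\Gamma$ be any irreducible \textbf{train-track representative} of $\Phi$; these exist by M.~Bestvina and M.~Handel \cite{bh}. Choose $\phi\in\Phi$ and let $\tilde f$ be the lift of $f$ such that $\tilde f(ux)=\phi(u)\tilde f(x)$ for all $u\in\FN$ and $x\in\tilde\Gamma$. A path in $\tilde\Gamma$ is \textbf{legal} if every $\tilde f^n$ is injective on it. Edges are legal, and a longer edge path is legal as soon as its subpaths with two edges are.

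The entry $M_{a,b}$ of the \textbf{transition matrix} $M$ is the number of times $f(b)$ crosses the edge $a$. Its Perron-Frobenius eigenvalue is the \textbf{expansion factor} $\lambda_\Phi>1$. The \textbf{Whitehead graph} at a vertex of $\tilde\Gamma$ has the edges incident to that vertex as its vertices; two of them are joined if they are consecutive in some path $\tilde f^n(e)$. We use two standard facts, see \cite[Section~2]{bfh} or \cite[Lemma~2.4 and Proposition~4.1]{kap}:
\begin{quote}
$M$ has a power with positive entries, and all Whitehead graphs are connected.
\end{quote}
By the Perron-Frobenius theorem, each entry of $M^n/\lambda_\Phi^n$ has a positive finite limit.

For edges $e,e'$ of $\tilde\Gamma$ and $n\geq 0$, put
\[
U_n(e,e')=\{u\in\FN\ |\ e\subseteq\tilde f^n(ue')\}.
\]
An element $u$ is in this set if and only if the arc $\tilde f^n(e')$ contains the edge $\phi^n(u)\inv e$. Since $\FN$ acts freely on edges, $\#U_n(e,e')$ is the entry of $M^n$ indexed by the projections of $e$ and $e'$. Therefore
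\begin{equation}\label{eq:count}
\lim_{n\to\infty}\lambda_\Phi^{-n}\,\#U_n(e,e')\in(0,\infty).
\end{equation}

\subsection{Attracting lamination}\label{sec:att}

The \textbf{attracting lamination} $\Latt$ of M.~Bestvina, M.~Feighn and M.~Handel \cite{bfh} consists of the lines all of whose finite subpaths lie in paths of the form $\tilde f^n(e)$. It is a lamination, its leaves are legal, and $\phi(\Latt)=\Latt$.

Since $M$ has a positive power, every edge, and hence every path $\tilde f^n(e)$, lies on a leaf. For the same reason, given an edge $e$, each finite subpath of a leaf lies in a translate of $\tilde f^n(e)$ for all large $n$. Connectedness of the Whitehead graphs and of $\tilde\Gamma$ now gives:

\begin{lem}\label{lem:chain}
Any two edges of $\tilde\Gamma$ are linked by a finite sequence of edges in which consecutive terms lie on a common leaf of $\Latt$.\qed
\end{lem}

\section{Repelling tree}

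\subsection{Definition}\label{sec:def}

Let $T=T_{\Phi\inv}$ be the \textbf{repelling tree} of $\Phi$, see \cite[Theorem~II.1]{gjll} and \cite{ll}. It is an $\R$-tree with a non-trivial minimal isometric action of $\FN$. Orbits are dense, and \textbf{arc stabilizers are trivial}: only the identity fixes a non-degenerate arc pointwise. There is a bijective homothety $H$ of $T$ such that
\[
H(uP)=\phi(u)H(P)\quad(u\in\FN,\ P\in T),\qquad\text{with ratio }\rho=1/\lambda_{\Phi\inv}<1.
\]
In particular, translation lengths in $T$ satisfy $\|\phi(u)\|=\rho\|u\|$.

The action and $H$ extend to the metric completion $\bar T$, which is an $\R$-tree. The interior of an arc of $\bar T$ lies in $T$, so arc stabilizers are still trivial. As $\FN$ contains hyperbolic elements, it fixes no point of $\bar T$.

\subsection{Dual lamination and limit set}\label{sec:dual}

We recall the equivariant map $\CQ:\partial\FN\to\bar T\cup\partial T$ of G.~Levitt and M.~Lustig \cite{ll}, in the form given in \cite[Remark~2.2]{chl-obs}. Let $P\in T$ and let $u_i\in\FN$ converge to $X\in\partial\FN$. The segments $\bigcap_{i\geq m}[P,u_iP]$ increase with $m$, and $\CQ(X)$ is the limit of their terminal points. It depends neither on $P$ nor on the sequence $(u_i)$.

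The \textbf{dual lamination} is $L(T)=\{(X,Y)\ |\ X\neq Y,\ \CQ(X)=\CQ(Y)\}$. T.~Coulbois, A.~Hilion and M.~Lustig \cite{chl} proved the following.
\begin{itemize}
\item $L(T)$ is a lamination. Its leaves are the lines which, for every $\eta>0$, are limits of axes in $\tilde\Gamma$ of elements $w\neq1$ with $\|w\|<\eta$.
\item The map $\CQ^2:(X,Y)\mapsto\CQ(X)$ sends $L(T)$ into $\bar T$, and is continuous for the metric topology.
\end{itemize}
The \textbf{limit set} is $\Omega=\CQ^2(L(T))$. The next lemma is well known.

\begin{lem}\label{lem:basic}
We have $\phi(L(T))=L(T)$, $\CQ^2\circ\phi=H\circ\CQ^2$ and $\Latt\subseteq L(T)$.
\end{lem}
\begin{proof}
The homothety $H$ maps $[P,u_iP]$ onto $[H(P),\phi(u_i)H(P)]$. Hence $\CQ\circ\partial\phi=H\circ\CQ$, which gives the first two assertions.

A leaf of $\Latt$ runs through some edge $e$, and later through a translate $we$ in the same direction. The axis of $w$ in $\tilde\Gamma$ is then legal, because its subpaths with two edges are translates of subpaths of that leaf. So the axis of $\phi^n(w)$ contains $\tilde f^n(e)$. By Section~\ref{sec:att}, every leaf of $\Latt$ is a limit of translates of these axes as $n\to\infty$. Since $\|\phi^n(w)\|=\rho^n\|w\|$ tends to $0$, it is a leaf of $L(T)$.
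\end{proof}

\subsection{Self-similar structure}

For an edge $e$ of $\tilde\Gamma$ we set
\[
\Omega_e=\CQ^2(C(e)\cap\Latt),\qquad\Omega^+_e=\CQ^2(C(e)\cap L(T)).
\]
These sets are non-empty and compact, $\Omega_e\subseteq\Omega_e^+$, and $\Omega$ is the countable union of the $\Omega^+_e$. As $\CQ^2$ is flip-invariant, orienting $e$ as in \cite{cou} gives the same set $\Omega_e$. By equivariance $\Omega_{ue}=u\Omega_e$ and $\Omega^+_{ue}=u\Omega^+_e$, so all these sets have diameter at most some constant $D$.

\begin{prop}\label{prop:selfsim}
For every edge $e$ and every $n\geq0$,
\[
\Omega_e=\bigcup_{e'}H^n(\Omega_{e'})\qquad\text{and}\qquad\Omega^+_e\subseteq\bigcup_{e'}H^n(\Omega^+_{e'}),
\]
where $e'$ ranges over the edges of $\tilde\Gamma$ such that $e\subseteq\tilde f^n(e')$.
\end{prop}
\begin{proof}
Let $\ell$ be a leaf of $\Latt$ or of $L(T)$ that crosses $e$. Then $\ell'=\phi^{-n}(\ell)$ is a leaf of the same lamination. The set $\tilde f^n(\ell')$ is connected and accumulates at both ends of $\ell$, so it contains $\ell$. Thus $e\subseteq\tilde f^n(e')$ for some edge $e'$ of $\ell'$. As $\CQ^2(\ell)=H^n(\CQ^2(\ell'))$, we get both inclusions from left to right.

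Conversely, suppose that $e\subseteq\tilde f^n(e')$ and that a leaf $\ell'$ of $\Latt$ crosses $e'$. Since $\ell'$ is legal, the leaf $\phi^n(\ell')$ is $\tilde f^n(\ell')$, which crosses $e$. Hence $H^n(\Omega_{e'})\subseteq\Omega_e$.
\end{proof}

In particular,
\begin{equation}\label{eq:copy}
H^n(u\Omega_{e'})\subseteq\Omega_e\qquad\text{for all }u\in U_n(e,e').
\end{equation}
By \eqref{eq:count} we can fix $p\geq1$ such that all the sets $U_p(e,e')$ are non-empty.

\begin{lem}\label{lem:two}
Every set $\Omega_e$ contains at least two points.
\end{lem}
\begin{proof}
If $\Omega_e$ is a single point, then by \eqref{eq:copy} with $n=p$ so is every $\Omega_{e'}$. Two edges on a common leaf of $\Latt$ give the same point. By Lemma~\ref{lem:chain} all edges give the same point, which is therefore fixed by $\FN$. This is impossible.
\end{proof}

\begin{lem}\label{lem:small}
For every $\eta>0$ there is $k\geq1$ with the following property. For each $P\in\Omega_e$, some homothety $S_P$ of $\bar T$ of ratio $\rho^k$ maps $\Omega_e$ into $\Omega_e\cap B(P,\eta)$.
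\end{lem}
\begin{proof}
Choose $m$ with $\rho^mD<\eta$. By Proposition~\ref{prop:selfsim}, there is an edge $e'$ such that $P\in H^m(\Omega_{e'})\subseteq\Omega_e$, and this piece lies in $B(P,\eta)$. For $v\in U_p(e',e)$ we have $H^p(v\Omega_e)\subseteq\Omega_{e'}$. Take $k=m+p$ and $S_P=H^k\circ v$.
\end{proof}

\subsection{Separation of orbits}

In this section we only use that $\bar T$ is an $\R$-tree on which the free group acts with trivial arc stabilizers.

\begin{lem}\label{lem:rigid}
Let $P\neq Z$ be points of $\bar T$. There is $\epsilon>0$ such that only the identity of $\FN$ moves both $P$ and $Z$ by less than $\epsilon$.
\end{lem}
\begin{proof}
Identify $I=[P,Z]$ with the real interval $[0,5\eta]$, and put $J=[\eta,4\eta]$. Let $W$ be the set of elements that move both $P$ and $Z$ by less than $\eta$. We may assume that $W\neq\{1\}$.

Let $u\in W$. The segment $I$ is contained in $[P,u\inv P]\cup u\inv I\cup[u\inv Z,Z]$, and the two outer segments miss $J$. Hence $uJ\subseteq I$. For $x\in J$,
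\[
|ux-x|=|d(P,ux)-d(uP,ux)|<\eta.
\]
A reflection would move an endpoint of $J$ by at least $3\eta/2$. So $u$ acts on $J$ as a translation $x\mapsto x+t(u)$, with $|t(u)|<\eta$.

For $u,v\in W$, the elements $uv$ and $vu$ agree on $[2\eta,3\eta]$, so they are equal. Thus $W$ generates an abelian subgroup of $\FN$, which is a cyclic group $\langle w\rangle$. If $u\in W$ is non-trivial, then $t(u)\neq0$. For $x=2\eta$, the points $x$, $ux$, $u^2x$ are then distinct and aligned in this order, so $u$ is hyperbolic. Hence $w$ is hyperbolic and $d(P,uP)\geq\|u\|\geq\|w\|>0$. Take $\epsilon=\min(\eta,\|w\|)$.
\end{proof}

\begin{prop}\label{prop:separation}
Let $A\neq B$ be points of $\bar T$. There are $\epsilon>0$ and subsets $G_A$, $G_B$ with $\FN=G_A\cup G_B$ such that, for $P\in\{A,B\}$,
\[
d(uP,vP)\geq\epsilon\qquad\text{for all distinct }u,v\in G_P.
\]
\end{prop}
\begin{proof}
Let $Z$ be the midpoint of $[A,B]$, and let $\epsilon$ be given by Lemma~\ref{lem:rigid} for both $[A,Z]$ and $[B,Z]$. Fix a base point $O\in\bar T$ and put
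\[
G_P=\{u\in\FN\ |\ uZ\in[uP,O]\}.
\]
Since $uZ\in[uA,uB]\subseteq[uA,O]\cup[uB,O]$, we have $\FN=G_A\cup G_B$.

Let $u,v\in G_P$. The points $uZ$ and $vZ$ are obtained by moving $uP$ and $vP$ towards $O$ by the same distance $h=d(P,Z)$. In a tree this does not increase their distance. Indeed, let $a$ and $b$ be the distances from $uP$ and $vP$ to the point where $[uP,O]$ and $[vP,O]$ merge. Then $d(uP,vP)=a+b$, while $d(uZ,vZ)$ equals $a+b-2h$ if $h\leq\min(a,b)$, and $|a-b|$ otherwise.

Thus $u\inv v$ moves both $P$ and $Z$ by at most $d(uP,vP)$. If this distance is less than $\epsilon$, then $u=v$.
\end{proof}

\subsection{Hausdorff dimension}

Hausdorff dimension is monotone, and the dimension of a countable union is the supremum of the dimensions. We also need the easiest case of the dimension formula for self-similar sets \cite{hutch}, whose proof we recall as our sets do not lie in a Euclidean space.

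\begin{lem}\label{lem:cantor}
Let $K$ be a non-empty, complete and bounded metric space. Let $S_1,\dots,S_m:K\to K$ multiply distances by the same ratio $0<r<1$, and suppose that their images are at pairwise positive distances. Then $\hdim(K)\geq\ln m/\ln(1/r)$.
\end{lem}
\begin{proof}
Assume $m\geq2$, put $s=\ln m/\ln(1/r)$, and let $g$ be the least distance between two images. Give $\{1,\dots,m\}^\N$ the uniform product probability measure. A sequence $(i_1,i_2,\dots)$ codes the unique point of $\bigcap_jS_{i_1}\cdots S_{i_j}(K)$. Two sequences whose longest common prefix has length $j$ code points at distance at least $gr^j$.

Consider a subset of $K$ of diameter $t$. If $0<t<g$, choose $j$ with $gr^j\leq t<gr^{j-1}$. The sequences coding points of the subset share their first $j$ terms, so they lie in a set of measure $m^{-j}=r^{js}\leq(t/g)^s$. The bound $(t/g)^s$ is clear for $t=0$ and for $t\geq g$. Hence the diameters $t_i$ of any countable cover of $K$ satisfy $\sum t_i^s\geq g^s$.
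\end{proof}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $\Phi$ be an irreducible (with irreducible powers) outer automorphism of $\FN$, with an irreducible train-track representative $f:\Gamma\to\Gamma$. For every edge $e$ of $\tilde\Gamma$, the subsets $\Omega$ and $\Omega_e$ of $\bar T_{\Phi\inv}$ have Hausdorff dimension
\[
\delta=\frac{\ln\lambda_\Phi}{\ln\lambda_{\Phi\inv}}.
\]
\end{thm}
\begin{proof}
As $\Omega_e\subseteq\Omega$, it suffices to show that $\hdim(\Omega)\leq\delta\leq\hdim(\Omega_e)$.

\emph{Upper bound.} By Proposition~\ref{prop:selfsim} and \eqref{eq:count}, each set $\Omega^+_e$ is covered by $O(\lambda_\Phi^n)$ sets of diameter at most $D\rho^n$. Since $\lambda_\Phi\rho^\delta=1$, its Hausdorff measure in dimension $\delta$ is finite. The limit set is a countable union of such sets, so $\hdim(\Omega)\leq\delta$.

\emph{Lower bound.} By Lemma~\ref{lem:two} there are distinct points $A,B\in\Omega_e$. Take $\epsilon$, $G_A$, $G_B$ from Proposition~\ref{prop:separation}. Then take $k$, $S_A$, $S_B$ from Lemma~\ref{lem:small} with $\eta=\epsilon/3$. These choices do not depend on the integer $n$ below.

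For each large $n$, there is $P\in\{A,B\}$ such that $V=U_n(e,e)\cap G_P$ contains at least half of $U_n(e,e)$. Consider the maps
\[
H^n\circ u\circ S_P,\qquad u\in V.
\]
They have ratio $\rho^{n+k}$ and, by \eqref{eq:copy}, they send $\Omega_e$ into itself. The set $uS_P(\Omega_e)$ lies in $B(uP,\epsilon/3)$, and the points $uP$, $u\in V$, are $\epsilon$-separated. So the images of $\Omega_e$ under these maps are at pairwise distances at least $\rho^n\epsilon/3$. Lemma~\ref{lem:cantor} gives
\[
\hdim(\Omega_e)\geq\frac{\ln\bigl(\frac12\#U_n(e,e)\bigr)}{(n+k)\ln\lambda_{\Phi\inv}}.
\]
By \eqref{eq:count}, the right-hand side tends to $\delta$ as $n\to\infty$.
\end{proof}

\subsection{Compact heart and metric completion}

For a basis $\CA$ of $\FN$, let $\Omega_\CA$ be the image under $\CQ^2$ of the leaves of $L(T)$ that pass through the origin of the Cayley tree. Its convex hull $K_\CA$ is the \textbf{compact heart}. The dimensions of these sets follow as in \cite{cou}. The translates of $\Omega_\CA$ cover $\Omega$, so $\hdim(\Omega_\CA)=\delta$. The heart contains an arc and lies in $\Omega_\CA\cup T$, so $\hdim(K_\CA)=\max(1,\delta)$.

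For the whole completion, \cite{cou} gives the lower bound $\max(1,\delta)$. Separation of orbits gives more.

\begin{cor}
The metric completion $\bar T$ has infinite Hausdorff dimension.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:separation} to two points $A\neq B$ of $T$. As orbits are dense, infinitely many elements move $A$ by at most $1$, and these move $B$ by at most $R=1+2d(A,B)$. So for some $P\in\{A,B\}$ there is an infinite set $V\subseteq G_P$ of elements that move $P$ by at most $R$. Let $K$ be the closed ball of $\bar T$ with center $P$ and radius $R+\epsilon$. By density again, some homothety $S=v\circ H^k$, with $v\in\FN$ and $k\geq1$, maps $K$ into $B(P,\epsilon/3)$. The maps $u\circ S$, $u\in V$, all have ratio $\rho^k$ and send $K$ to subsets of $K$ at pairwise positive distances. Lemma~\ref{lem:cantor} applies with $m$ arbitrarily large.
\end{proof}

\section{Examples}

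We indicate what the proof does on the two automorphisms studied in \cite{cou}, from which the expansion factors and the descriptions of the limit sets are taken.

\subsection{Boshernitzan-Kornfeld example}

For $a\mapsto b$, $b\mapsto caaa$, $c\mapsto caa$, the expansion factors are $\lambda_\Phi\approx2.170$ and $\lambda_{\Phi\inv}\approx3.214$, so $\delta\approx0.664$. The set $\Omega_\CA$ is a Cantor set in a segment. If the base point $O$ is an end of this segment, $G_A$ and $G_B$ sort the pieces according to whether they preserve or reverse its orientation.

\subsection{Tribonacci example}

For $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$, we have $\lambda_\Phi\approx1.839$ and $\lambda_{\Phi\inv}\approx1.395$, so $\delta\approx1.829$. If $e$ is a lift of the petal $a$ of the rose, the numbers $\#U_n(e,e)$ are the Tribonacci numbers $1,1,2,4,7,13,\dots$ Here $\Omega_\CA$ is connected, so its pieces cannot all be disjoint. The proof does not look for the points where they touch. It keeps at least half of the pieces counted by $U_n(e,e)$ and shrinks each of them by the fixed ratio $\rho^k$. This produces Cantor subsets of $\Omega_e$ with dimensions tending to $\delta$.

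\end{document}
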